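# A Boundary Harnack Principle for the $p$-Laplacian in Hölder Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the boundary Harnack principle for $p$-harmonic functions in every Hölder domain of $\mathbb R^3$, for all $p>2$ and all Hölder exponents. In $\mathbb R^n$, for $p>n-1$, we prove it above any Dini continuous graph satisfying the capacity density condition. An example shows that this is sharp on the logarithmic scale. The main tool is a weighted second derivative estimate for solutions that are monotone in one direction. Right hand sides and zero order terms are also treated.

## 1. Introduction

### 1.1. Background

Allen and Shahgholian [5] proved a boundary Harnack principle in Lipschitz domains for equations with a right hand side, and asked about other operators and rougher domains. For harmonic functions, a theorem of Bañuelos, Bass and Burdzy [6] gives the principle in Hölder domains of every exponent. This paper concerns the corresponding question for
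$$\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0 .$$

A slab of width comparable to $\varepsilon$ carries a positive solution of the form $e^{-x_1/\varepsilon}\varphi(x_2/\varepsilon)$. A domain with Hölder exponent $\alpha$ may contain crevices of width $\varepsilon$ and depth $\varepsilon^\alpha$. Hence a positive solution can be as small as $\exp(-c\varepsilon^{\alpha-1})$ at distance $\varepsilon$ from the boundary. This causes two difficulties.

1. The principle is not scale invariant, and errors must be compared with exponentially small quantities.
2. The linear proofs control these errors by superposition. For $p>2$, the difference of two solutions satisfies an equation that degenerates at their common critical points, and little is known about critical sets when $n\ge3$.

Writing the equation in nondivergence form does not help. For such operators the principle can fail when $\alpha<1/2$; see [8].

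### 1.2. Main Result

A Hölder domain is one that, near each boundary point and after a rotation, is the region above the graph of a $C^{0,\alpha}$ function for some $\alpha>0$.

**Theorem 1.1.** *Let $2<p<\infty$ and let $D\subset\mathbb R^3$ be a bounded Hölder domain of any exponent. Let $O$ be open, $E\subset O$ compact, and $x^0\in D$. There is $C=C(p,D,O,E,x^0)$ with the following property. If $u,v$ are positive and $p$-harmonic in $D$ and vanish continuously on $\partial D\cap O$, then*
$$C^{-1}\frac{u(x^0)}{v(x^0)}\le \frac{u(x)}{v(x)}\le C\frac{u(x^0)}{v(x^0)}\qquad\text{for all }x\in D\cap E .$$

This follows from a local result in $\mathbb R^n$ for $p>n-1$, Theorem 3.5. Under the capacity density condition, that theorem only requires the graph to be Dini continuous. It then covers the moduli of continuity $|\log r|^{-\beta}$ with $\beta>1$, and Theorem 3.6 gives a counterexample with $\beta=1$. Theorem 4.1 adds a right hand side.

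The new ingredient is Theorem 2.1. Above a graph one can construct a solution $h$ that increases in the vertical direction. We show that monotonicity yields a Poincaré inequality with weight $|\nabla h|^{p-2}$, with no lower bound on $|\nabla h|$. It follows that the excess of any solution over a multiple of $h$ decays exponentially along thin boundary layers. This decay replaces superposition.

### 1.3. Related results

For linear equations in Hölder domains, see [6, 7] and the analytic proofs in [11, 13]. Aikawa treated logarithmic moduli of continuity for the Laplacian in [1] and proved sharpness in [2]. Theorem 3.6 is a nonlinear counterpart of his counterexample. Our iteration over shrinking cylinders is modeled on the box argument of Bass and Burdzy [6, 7].

For the $p$-Laplacian, the principle is known in $C^{1,1}$ domains [3]. Lewis and Nyström proved it in Lipschitz domains [18, 19], using gradient lower bounds. Hara [14] recently proved it in uniform domains. His argument uses a lower bound for solutions by a power of the distance to the boundary, which fails in Hölder domains. Right hand sides for the $p$-Laplacian were studied in [4].

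Sarsa's second derivative estimates [21] reach the weight in Theorem 2.1 when $p>n$, without monotonicity. Lowering this threshold to $n-1$ is what gives every $p>2$ in $\mathbb R^3$. Poincaré inequalities with weight $|\nabla u|^{p-2}$ were used for comparison in narrow domains in [10, 12], where they come from a positive source term. Multiplying by a convex function of the Gauss map is an idea from the theory of minimal graphs; see [16].

### 1.4. Applications

Let $D$ and $p$ be as in Theorem 1.1. Let $\phi_1>0$ be a first Dirichlet eigenfunction of $\Delta_p$, and let $G$ be the $p$-capacitary potential in $D$ of a closed ball contained in $D$. Then every Dirichlet eigenfunction $\phi$ satisfies
$$|\phi|\le CG\le C'\phi_1\qquad\text{in }D .$$
Indeed, eigenfunctions are continuous up to the boundary, since the complement is uniformly $p$-thick (see (F2) below). The first inequality follows from Theorem 4.1 and a covering of $\partial D$. The second is the comparison principle. In particular, $\phi_1$ and $G$ are comparable.

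### 1.5. Future directions

Our proof does not cover $p\le n-1$; see Remark 2.2. We do not know whether the capacity factor in condition (3.2) can be removed. This is why Theorem 1.1, which has no capacity assumption, is three dimensional. We prove that the quotient is bounded and make no claim about its continuity.

## 2. Monotone $p$-Harmonic Functions

We write $q=p-2$. A $p$-harmonic function is $C^1$, and it is smooth where its gradient does not vanish [17]. For $p>2$, the quantity $|\nabla h|^{p-2}|D^2h|^2$, set equal to zero on the critical set, is locally integrable [9].

**Theorem 2.1.** *Let $n\ge3$ and $p>n-1$. Let $h$ be $p$-harmonic in an open set $O\subset\mathbb R^n$, with $\partial_nh\ge0$. Then every Lipschitz function $\psi$ with compact support in $O$ satisfies*
$$\int_{\{\nabla h\neq0\}}|\nabla h|^{p-4}|D^2h|^2\psi^2\le C(n,p)\int|\nabla h|^{p-2}|\nabla\psi|^2 .$$

*Proof.* On $\{\nabla h\ne0\}$ put
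$$w=|\nabla h|,\quad f=\log w,\quad \nu=\frac{\nabla h}{w},\quad m=\nu_n\in[0,1],\quad X=\frac{D^2h}{w},$$
$$P=I-\nu\otimes\nu,\quad A=I+q\,\nu\otimes\nu,\quad S=PXP,\quad b=PX\nu,\quad H=\operatorname{tr}S .$$
Write $|\xi|_A^2=A\xi\cdot\xi\ge|\xi|^2$. We have $\nabla f=X\nu$, $D\nu=PX$ and $\operatorname{div}\nu=H$.

*Step 1: two identities.* The equation reads $H+(p-1)\nu\cdot X\nu=0$. Therefore
$$|X|^2\le C(|S|^2+|b|^2),\qquad |\nabla f|_A^2=|b|^2+\frac{H^2}{p-1},$$
and $A\nabla f=b-H\nu=(\nu\cdot\nabla)\nu-\nu\operatorname{div}\nu$. Taking the divergence gives
$$\operatorname{div}(A\nabla f)=\operatorname{tr}\big((D\nu)^2\big)-H^2=|S|^2-H^2. \tag{2.1}$$
The derivative $\partial_nh=wm$ solves $\operatorname{div}(w^qA\nabla(wm))=0$. Expanding this and using (2.1), we obtain
$$\operatorname{div}(A\nabla m)+pA\nabla f\cdot\nabla m+m\big(|S|^2+(p-1)|b|^2\big)=0. \tag{2.2}$$

*Step 2: a vector field with positive divergence.* For $K>0$ define
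$$V=w^qe^{-2Km}A(\nabla f-K\nabla m).$$
We compute its divergence from (2.1) and (2.2). The terms in $A\nabla f\cdot\nabla m$ cancel because $q+2=p$, leaving
$$\frac{\operatorname{div}V}{w^qe^{-2Km}}=|S|^2-\frac{H^2}{p-1}+q|b|^2+2K^2|\nabla m|_A^2+Km\big(|S|^2+(p-1)|b|^2\big). \tag{2.3}$$

To bound $H$, let $e=Pe_n$. Then $|e|^2=1-m^2$, $Se=P\nabla m$, and $|P-e\otimes e|^2=n-2+m^4$. Hence
$$|H|=|S:(P-e\otimes e)+e\cdot Se|\le\sqrt{n-2+m}\,|S|+|\nabla m| .$$
Since $p>n-1$, we may fix $\gamma>0$ with $(1+\gamma)(n-2)<p-1$. Then
$$H^2\le(1+\gamma)(n-2+m)|S|^2+(1+\gamma^{-1})|\nabla m|^2 .$$
For $K=K(n,p)$ large, the terms in $m|S|^2$ and $|\nabla m|^2$ are absorbed in (2.3). We conclude that
$$\operatorname{div}V\ge w^qe^{-2Km}\big(c|X|^2+K^2|\nabla m|_A^2\big). \tag{2.4}$$

*Step 3: the critical set.* For $\delta>0$ let $\chi=\min\{1,w/\delta\}^2$. On $\{0<w<\delta\}$,
$$\nabla\chi\cdot V=2\chi w^qe^{-2Km}\big(|\nabla f|_A^2-KA\nabla f\cdot\nabla m\big)\ge-\tfrac12K^2\chi w^qe^{-2Km}|\nabla m|_A^2 .$$
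By (2.4), $\operatorname{div}(\chi V)\ge c\chi w^q|X|^2$ almost everywhere in $\{w>0\}$. Also $|V|\le Cw^q|X|$.

Let $\zeta_t=\min\{1,(w/t-1)_+\}$. The function $\zeta_t\psi^2$ has compact support in $\{w>0\}$. Integration by parts and Young's inequality give
$$\int\zeta_t\chi w^q|X|^2\psi^2\le C\int w^q|\nabla\psi|^2+\frac C{\delta^2}\int_{\{t<w<2t\}}w^p|X|^2\psi^2 .$$
The last term tends to zero with $t$, because $w^p|X|^2$ is locally integrable. Let $t\to0$ and then $\delta\to0$. ∎

**Remark 2.2.** The estimate fails for $p=n-1$. Take $h=\log|x'|$ on $\{x'\neq0\}$, where $x=(x',x_n)$. The estimate would imply the Hardy inequality for radial functions in the punctured plane, which is false.

## 3. Boundary Harnack in Hölder and Dini Domains

Let $n\ge3$ and $p>n-1$. We consider a function $g:\mathbb R^{n-1}\to[-L,0]$ such that
$$|g(x')-g(y')|\le\omega(|x'-y'|)\qquad\text{for }|x'-y'|\le1 .$$
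Here $\omega$ is increasing, $\omega(0+)=0$, and $r^{-\sigma}\omega(r)$ is nonincreasing for some $\sigma\in(0,1)$. Set
$$\Omega=\{x_n>g(x')\},\qquad Z_R=\{|x'|<R,\ x_n<R\},\qquad \Omega_R=\Omega\cap Z_R ,$$
and let $d(x)=\operatorname{dist}(x,\Omega^c)$ and $x^0=e_n/2$. We write $u\in\mathcal S(\Omega_R)$ if $u$ is continuous in $Z_R$, positive and $p$-harmonic in $\Omega_R$, and zero in $Z_R\setminus\Omega$.

Let $\operatorname{cap}_s$ denote the variational $s$-capacity. Let $\kappa:(0,1]\to(0,1]$ be nondecreasing and satisfy
$$\operatorname{cap}_2\big(\overline B_r(\xi)\setminus\Omega,\,B_{2r}(\xi)\big)\ge\kappa(r)r^{n-2}\qquad\text{for all }\xi\in\partial\Omega. \tag{3.1}$$
Our hypothesis is
$$\int_0^1\frac{\omega(r)}{\sqrt{\kappa(r)}}\,\frac{dr}r<\infty. \tag{3.2}$$
The capacity density condition is the case of constant $\kappa$, and then (3.2) is the Dini condition. Constants may depend on $n,p,L,\omega,\kappa$.

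We use three standard facts.

**(F1)** The comparison principle and the interior Harnack inequality hold [15]. If $u$ is $p$-harmonic in $B_r(x)$, then $|\nabla u(x)|\le Cr^{-1}\sup_{B_r(x)}|u|$ [17].

**(F2)** Since $p>n-1$, a segment of length $r$ in $\overline B_r$ has $p$-capacity at least $cr^{n-p}$ in $B_{2r}$. The downward ray from each $\xi\in\partial\Omega$ lies in $\Omega^c$. By the Wiener estimate [15, Chapter 6], $\Omega_R$ is therefore regular for the Dirichlet problem. Moreover, there is $\theta=\theta(n,p)\in(0,1)$ such that
$$\max_{\overline B_{\theta r}(\xi)}u\le\tfrac12\max_{\overline B_r(\xi)}u\qquad\text{if }u\in\mathcal S(\Omega_R)\text{ and }\overline B_r(\xi)\subset Z_R .$$

**(F3)** Maz'ya's inequality [20]: if a continuous $\psi\in W^{1,s}(B_{2r})$ vanishes on a compact set $F\subset\overline B_r$, then
$$\operatorname{cap}_s(F,B_{2r})\int_{B_{2r}}|\psi|^s\le Cr^n\int_{B_{2r}}|\nabla\psi|^s .$$

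The proof has four ingredients:

- growth bounds and a Carleson estimate (Lemma 3.1);
- a monotone solution lying below a multiple of every positive solution (Lemma 3.2);
- Poincaré inequalities in boundary layers (Lemma 3.3);
- exponential decay of differences in these layers (Lemma 3.4).

Put $k(r)=\omega(r)/r$ for $r\le1$, and $k(r)=k(1)$ for $r>1$. The function $k$ is nonincreasing and integrable on $(0,1)$. For $r\le 1$ it satisfies $k(r/2)\le2k(r)$ and $k(r)\ge cr^{\sigma-1}\ge c\log(2/r)$.

**Lemma 3.1.** *Let $u\in\mathcal S(\Omega_5)$ with $u(x^0)=1$. Then:*

1. *$|\log u|\le C_1k(d)$ in $\Omega_4$.*
2. *There are $j_0$ and a summable sequence $\delta_j\le1$, both independent of $u$, such that $d(x)\le\delta_j$ whenever $j\ge j_0$, $x\in\Omega_4$ and $|\log u(x)|\ge j\log2$.*
3. *$u\le C$ in $\Omega_3$.*

*Proof.* The function $s\mapsto d(x+se_n)$ is nondecreasing, and for $r\le1$ it is at least $r$ once $s\ge\omega(r)+r$. Thus the part of this ray on which $r/2\le d<r$ has length at most $C\omega(r)$. Follow the ray up to height $1/2$, if necessary, and then go to $x^0$. This gives a Harnack chain with at most
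$$C+C\sum_{j\ge0,\ 2^{-j}\ge d(x)}k(2^{-j})\le Ck(d(x))$$
balls. The sum is dominated by a geometric series, since $r^{1-\sigma}k(r)$ is nonincreasing on $(0,1]$. This proves (1).

For (2), let $\delta_j$ be the length of the interval $\{r\in(0,1]:C_1k(r)\ge j\log2\}$. Then $\sum_{j\ge1}\delta_j\le C\int_0^1k<\infty$.

For (3), suppose that $u(x_j)\ge2^j$ for some $x_j\in\Omega_3$ and some large $j$. By (2) and (F2), there is $x_{j+1}$ with $|x_{j+1}-x_j|\le C\delta_j$ and $u(x_{j+1})\ge2^{j+1}$. If $j$ exceeds a fixed constant, the step can be repeated indefinitely within $\Omega_{7/2}$. This contradicts the continuity of $u$. ∎

**Lemma 3.2.** *There is $h\in\mathcal S(\Omega_3)$ such that*
$$\partial_nh\ge0,\qquad h\le3,\qquad \int_{\Omega_2}|\nabla h|^p\le C,\qquad h\ge e^{-Ck(d)}\ \text{ in }\Omega_2 .$$
*Moreover, $h\le Cu$ in $\Omega_3$ for every $u\in\mathcal S(\Omega_5)$ with $u(x^0)=1$.*

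*Proof.* Solve the Dirichlet problem in $\Omega_3$ with data $3-|x'|$ on the top $\{x_n=3\}$ and zero elsewhere. The function $3-|x'|$ is concave, hence $p$-superharmonic, so $h\le3-|x'|$.

For $0<s<3$ it follows that $h\le h(\cdot+se_n)$ on the boundary of $\Omega_3\cap\{x_n<3-s\}$. By comparison the same holds inside, so $\partial_nh\ge0$.

The energy bound is Caccioppoli's inequality. Comparison with the corresponding solution in $\{|x'|<3,\ 0<x_n<3\}$ gives $h(x^0)\ge c$. The chains of Lemma 3.1 then give the lower bound. Finally, $u\ge c$ on the top of $\Omega_3$, so $h\le Cu$ by comparison. ∎

From now on $h$ denotes this function, and $\ell(r)=r/\sqrt{\kappa(r)}\ge r$.

**Lemma 3.3.** *Let $0<r\le1$, and let $\psi\in W^{1,p}$ be continuous with compact support in $\Omega_3\cap\{d\le r\}$. Then*
$$\int|\psi|^p\le Cr^p\int|\nabla\psi|^p. \tag{3.3}$$
*If $\psi$ is Lipschitz, then also*
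$$\int|\nabla h|^q\psi^2\le C\ell(r)^2\int|\nabla h|^q|\nabla\psi|^2. \tag{3.4}$$

*Proof.* Let $\{\xi_i\}$ be a maximal $r$-separated subset of $\partial\Omega$. The balls $B_{2r}(\xi_i)$ cover the support of $\psi$ and have bounded overlap. Summing (F3) with $s=p$ and using (F2), we get (3.3). With $s=2$ and (3.1), the same argument gives $\int\psi^2\le C\ell(r)^2\int|\nabla\psi|^2$.

Apply the latter inequality to the Lipschitz function $\psi_t=(|\nabla h|^{q/2}-t)_+\psi$, where $t>0$. By Theorem 2.1,
$$\int|\nabla\psi_t|^2\le C\int|\nabla h|^q|\nabla\psi|^2 .$$
Letting $t\to0$ proves (3.4). ∎

**Lemma 3.4.** *Let $v\in\mathcal S(\Omega_5)$ with $v(x^0)=1$. Let $\Lambda\ge1$, $\ell(r)\le1$ and $B_{2\rho}(y)\subset Z_2$. If $v\le\Lambda h$ in $B_{2\rho}(y)\cap\{d\ge r\}$, then*
$$\int_{B_\rho(y)}(v-\Lambda h)_+^p\le C\Lambda^pe^{-c\rho/\ell(r)} .$$

*Proof.* Write $\ell=\ell(r)$, $a=|\Lambda\nabla h|^q$, and $z=(v-\Lambda h-\varepsilon)_+$ with $\varepsilon>0$. In $B_{2\rho}(y)$ the function $z$ is locally Lipschitz, and it vanishes near $\Omega^c$ and on $\{d\ge r\}$.

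The field $Y=|\nabla v|^q\nabla v-a\Lambda\nabla h$ is divergence free in $\Omega_3$. On $\{z>0\}$ it satisfies
$$Y\cdot\nabla z\ge c\big(a|\nabla z|^2+|\nabla z|^p\big),\qquad |Y|\le C\big(a|\nabla z|+|\nabla z|^{p-1}\big).$$
Let $t+s\le2\rho$. Choose a cutoff $\eta$, equal to one on $B_t(y)$ and compactly supported in $B_{t+s}(y)$, with $|\nabla\eta|\le2/s$. Testing with $\eta^pz$ and using Young's inequality, we find
$$\int\eta^p\big(a|\nabla z|^2+|\nabla z|^p\big)\le C\int_{B_{t+s}(y)}\Big(\frac{az^2}{s^2}+\frac{z^p}{s^p}\Big).$$

Define
$$I(t)=\int_{B_t(y)}\Big(\frac{az^2}{\ell^2}+\frac{z^p}{\ell^p}\Big).$$
Apply (3.4) to $\eta^{p/2}z$ and (3.3) to $\eta z$. For $s\ge\ell$ we get
$$I(t)\le C(\ell/s)^2I(t+s).$$
Take $s$ to be a large fixed multiple of $\ell$ and iterate. This gives $I(\rho)\le Ce^{-c\rho/\ell}I(2\rho)$. By Lemmas 3.1 and 3.2, $\ell^pI(2\rho)\le C\Lambda^p$. Now let $\varepsilon\to0$. ∎

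**Theorem 3.5.** *Let $n\ge3$ and $p>n-1$, and assume (3.1) and (3.2). If $u,v\in\mathcal S(\Omega_5)$ and $u(x^0)=v(x^0)=1$, then*
$$C^{-1}v\le u\le Cv\qquad\text{in }\Omega_1 .$$
*The radii $1$ and $5$ may be replaced by any $1\le R<R'$, with $C$ depending on them as well.*

*Proof.* The particular radii play no role in the arguments, so we keep them as stated. By Lemma 3.2 and symmetry, it suffices to prove $v\le Ch$ in $\Omega_1$.

For a large constant $M$, set
$$r_j=2^{-j},\qquad \rho_j=M\ell(r_j)k(r_j)=M\frac{\omega(r_j)}{\sqrt{\kappa(r_j)}} .$$
Then $r_j\le\ell(r_j)\le\rho_j$, and $\sum\rho_j<\infty$ by (3.2). Choose $J$ with $2\sum_{j\ge J}\rho_j<1$. Define $R_J=2$ and $R_{j+1}=R_j-2\rho_j$, so that $R_j>1$ for all $j\ge J$. We claim that
$$v\le\Lambda_jh\quad\text{in }\Omega_{R_j}\cap\{d\ge r_j\},\qquad\text{where }\Lambda_{j+1}=(1+r_j)\Lambda_j. \tag{3.5}$$
For $j=J$ this holds with a fixed $\Lambda_J\ge1$, by Lemmas 3.1 and 3.2.

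Assume (3.5) for some $j$. Let $x\in\Omega_{R_{j+1}}$ satisfy $r_j/2\le d(x)<r_j$, and suppose that
$$\mu=\frac{v(x)}{\Lambda_j}-h(x)>0 .$$
We have $\mu\le C$. By (F1), the gradient of $v/\Lambda_j-h$ is at most $C/r_j$ in $B_{r_j/4}(x)$. Hence $v/\Lambda_j-h\ge\mu/2$ in $B_{c\mu r_j}(x)$. Since $B_{2\rho_j}(x)\subset Z_{R_j}$, Lemma 3.4 gives
$$\mu^{n+p}r_j^n\le Ce^{-cMk(r_j)} .$$
On the other hand, $h(x)\ge e^{-Ck(r_j)}$ and $k(r_j)\ge c\log(2/r_j)$. None of these constants depends on $M$, $j$ or $\Lambda_j$. For $M$ large we therefore have $\mu\le r_jh(x)$. This proves (3.5) for $j+1$.

The sequence $\Lambda_j$ is bounded, so $v\le Ch$ in $\Omega_1$. ∎

*Proof of Theorem 1.1.* We may assume $\alpha<1$. Fix a point of $E\cap\partial D$ and a sufficiently narrow coordinate cylinder around it, contained in $O$. After a dilation and a translation, and after extending the graph function, we are in the setting above with $\omega(r)=Cr^\alpha$.

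For $\xi\in\partial\Omega$ and $r\le1$, the set $\overline B_r(\xi)\setminus\Omega$ contains the cylinder
$$\{|x'-\xi'|\le cr^{1/\alpha},\ \ \xi_3-r/2\le x_3\le\xi_3-r/4\}.$$
A disc of radius $s$ has planar capacity $2\pi/\log(2r/s)$ in the concentric disc of radius $2r$. Integrating over horizontal slices gives (3.1) with $\kappa(r)=c/\log(2/r)$. Condition (3.2) becomes
$$\int_0^1r^{\alpha-1}\sqrt{\log(2/r)}\,dr<\infty ,$$
which holds for every $\alpha>0$. Thus Theorem 3.5 applies near each point of $E\cap\partial D$. Compactness and the interior Harnack inequality finish the proof. ∎

We next show that Theorem 3.5 fails at the logarithmic endpoint of the Dini condition.

**Theorem 3.6.** *Let $n\ge3$ and $p\ge2$. There is a function $g$ with modulus of continuity $C/\log(e^2/r)$, for which (3.1) holds with constant $\kappa$, and there are $u,v\in\mathcal S(\Omega_5)$ such that $v/u$ is unbounded in $\Omega_1$.*

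*Proof.* It suffices to treat $n=3$, since dummy horizontal variables can be added. Let $\varphi$ and $t_0$ be as in Lemma A.1.

*The domain.* Let $N$ be a large constant. For each sufficiently large integer $K$, put $\tau=e^{-NK}$, $\varepsilon=e^{-7K}$, and
$$F_K=\{|x_1|\le6,\ |x_2-2^{-K}|\le t_0\tau e^{Kx_1}\},\qquad g_K=-\frac\pi K\Big(1-\frac{\operatorname{dist}(\cdot,F_K)}{\tau^2}\Big)_+ .$$
The functions $g_K$ have disjoint supports. Let $g=\min_Kg_K$. The stated modulus of continuity follows from
$$K^{-1}\min\{1,r/\tau^2\}\le C/\log(e^2/r)\qquad(0<r\le1).$$

Each set $\{g<t\}$ with $t\le0$ is a union of neighborhoods of some of the $F_K$. These neighborhoods individually satisfy a uniform exterior ball condition, and their widths are much smaller than their mutual distances. Hence $\{g\ge t\}$ has area density bounded below at each of its points, at all scales up to one. Since $\Omega^c\supset\{g\ge t\}\times(-\infty,t]$, we get $|B_r(\xi)\setminus\Omega|\ge cr^3$ for $\xi\in\partial\Omega$. This gives (3.1) with constant $\kappa$, as well as regularity for the Dirichlet problem.

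Let $u$ and $v$ be $p$-harmonic in $\Omega\cap\{|x_1|<5,\ |x_2|<5,\ x_3<5\}$, with boundary values $(x_3)_+$ and $d$ respectively. Fix $K$, and translate $x_2$ so that $F_K$ is centered on $\{x_2=0\}$. Put
$$\vartheta=Kx_3+\pi/2,\qquad x^K=\big(0,0,-\pi/(2K)\big).$$
We use Lemma A.1 twice, each time with $B=e^{CK}$ for an absolute constant $C$. This is allowed if $N$ is large.

*Upper bound for $u$.* Take
$$U=\frac{e^{-Kx_1}\cos\vartheta}{(1+\varepsilon)K},\qquad \lambda=|\nabla U|=\frac{e^{-Kx_1}}{1+\varepsilon}.$$
In the crevice $\{g_K<x_3<0,\ |x_1|<5\}$ we have $|x_2|\le(1+\varepsilon/2)t_0\tau e^{Kx_1}$, so $\varphi(\lambda x_2/\tau)\ge c\varepsilon$. On the top of the crevice, $U=0$ and $u\le5$. On the rest of its boundary, $u=0$. By comparison, $u\le C\varepsilon^{-1}\Psi^{1-\varepsilon}$, and thus
$$\log u(x^K)\le-\frac{1-2\varepsilon}{K\tau}+CK .$$

*Lower bound for $v$.* Now take
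$$U=\frac1K\Big(\frac{e^{-Kx_1}}{\cos\vartheta}-e^{-5K}\Big),\qquad \lambda=|\nabla U|=\frac{e^{-Kx_1}}{\cos^2\vartheta},$$
in the region
$$T=\{x_1<5,\ |\vartheta|<\pi/2,\ U<2/K,\ \lambda|x_2|<t_0\tau\}.$$
In $T$ we have $x_1>-1$ and $\cos\vartheta\ge e^{-5K}/3$. The region lies in the crevice, above $F_K$.

On $\partial T\cap\{x_1=5\}$ we have $\Psi\le1$ and $v=d\ge\tau^3$. On the rest of $\partial T$ we have $\Psi^{1+\varepsilon}\le e^{-2/(K\tau)}$. By comparison, $v\ge\tau^3\big(\Psi^{1+\varepsilon}-e^{-2/(K\tau)}\big)$ in $T$. Hence
$$\log v(x^K)\ge-\frac{(1+\varepsilon)(1-e^{-5K})}{K\tau}-CK .$$

Subtracting the two bounds gives
$$\log\frac{v(x^K)}{u(x^K)}\ge\frac{e^{-5K}-3\varepsilon}{K\tau}-CK\longrightarrow\infty\qquad\text{as }K\to\infty. \qquad ∎$$

## 4. Equations with Right Hand Side

As in [5], the right hand side must be small where positive solutions are small. We measure it against a positive solution, and we allow a zero order term of either sign.

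**Theorem 4.1.** *In the setting of Theorem 3.5, let $u\in\mathcal S(\Omega_5)$ with $u(x^0)=1$. Let $v\in C(Z_5)\cap W^{1,p}_{\rm loc}(\Omega_5)$ vanish in $Z_5\setminus\Omega$ and satisfy*
$$|v|\le1,\qquad |\Delta_pv|\le K(u+|v|)^{p-1}\quad\text{weakly in }\Omega_5 .$$
*Then $|v|\le Cu$ in $\Omega_1$, where $C$ also depends on $K$.*

*Proof.* Let $W$ be $p$-harmonic in $\Omega_3$ with boundary values $u+|v|$. Then $u\le W\le C$, and Theorem 3.5 gives $W\le Cu$ in $\Omega_1$. With $j_0$ and $\delta_j$ from Lemma 3.1, we prove that
$$v\le\Lambda_j\max\{W,2^{-j}\}\quad\text{in }\Omega_3,\qquad\text{where }\Lambda_{j+1}=(1+C\delta_j)\Lambda_j. \tag{4.1}$$
This holds for $j=j_0$ with $\Lambda_{j_0}=2^{j_0}$.

Assume (4.1) for some $j$. For $\varepsilon>0$ put
$$z=2^j\Lambda_j^{-1}(v-\Lambda_jW-\varepsilon)_+ .$$
This function has compact support in $\Omega_3$. On its support, $u\le W\le2^{-j}$. Hence $d\le\delta_j$ and $|\Delta_pv|\le C(2^{-j}\Lambda_j)^{p-1}$ there. Subtracting the equations for $v$ and $\Lambda_jW$, we obtain
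$$\int\Phi'(z)|\nabla z|^p\le C\int\Phi(z) \tag{4.2}$$
for every nondecreasing locally Lipschitz $\Phi$ with $\Phi(0)=0$.

First take $\Phi(z)=z^s$ with $s=n(p-1)$, and apply (3.3) to $z^{(s+p-1)/p}$. This gives $\int z^{s+p-1}\le C\delta_j^p\int z^s$. By Hölder's inequality, $\|z\|_{s+p-1}\le C\delta_j^{p'}$, where $p'=p/(p-1)$. Chebyshev's inequality then gives $|\{z>\delta_j\}|\le C\delta_j^n$.

Next take $\Phi(z)=(z-t)_+$. By (4.2) and the Sobolev inequality, the function $Q(t)=\int(z-t)_+$ satisfies
$$Q(t)\le C|\{z>t\}|^{1+p'/n}=C(-Q'(t))^{1+p'/n}.$$
Integrating this differential inequality from $t=\delta_j$ yields
$$\sup z\le\delta_j+C|\{z>\delta_j\}|^{p'/n}\le C\delta_j .$$

Letting $\varepsilon\to0$, we obtain $v\le\Lambda_j(W+C\delta_j2^{-j})$, which proves (4.1) for $j+1$. Since $\sum\delta_j<\infty$, it follows that $v\le CW$. The same argument applies to $-v$. ∎

## Appendix A

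The following barriers are slowly varying versions of the separable solutions used by Wolff [22].

**Lemma A.1.** *Let $p\ge2$. There are constants $t_0,C_0,c>0$ and a smooth even function $\varphi$ on $[-t_0,t_0]$, satisfying*
$$\varphi(0)=1,\qquad \varphi(\pm t_0)=0,\qquad c(t_0-|t|)\le\varphi(t)\le1,$$
*with the following property. Let $B\ge2$, and let $U(x_1,x_3)$ be smooth, with $\lambda=|\nabla U|\ge1/B$ and $|D^iU|\le B$ for $i=1,2,3$. If $0<\varepsilon<1/2$ and $0<\tau\le\varepsilon B^{-C_0}$, then the function*
$$\Psi=e^{-U/\tau}\varphi(\lambda x_2/\tau)$$
*satisfies $\Delta_p\Psi^{1-\varepsilon}\le0\le\Delta_p\Psi^{1+\varepsilon}$ in $\{\lambda|x_2|<t_0\tau\}$.*

*Proof.* The function $e^{-s}\varphi(t)$ is $p$-harmonic in the $(s,t)$-plane if
$$\varphi''=-\Big(1+q\,\frac{\varphi^2+\varphi'^2}{\varphi^2+(p-1)\varphi'^2}\Big)\varphi .$$
Solve this equation with $\varphi(0)=1$ and $\varphi'(0)=0$. The coefficient lies in $[1,p-1]$. Hence $\varphi$ has a first positive zero $t_0$, is concave on $[-t_0,t_0]$, and satisfies $\varphi^2+\varphi'^2\ge c$ there.

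In the stated region $|x_2|\le CB\tau$, so
$$\tau e^{U/\tau}\nabla\Psi=-\varphi\nabla U+\lambda\varphi'e_2+O(B^C\tau),$$
$$\tau^2e^{U/\tau}D^2\Psi=\varphi\,\nabla U\otimes\nabla U-\lambda\varphi'(\nabla U\otimes e_2+e_2\otimes\nabla U)+\lambda^2\varphi''e_2\otimes e_2+O(B^C\tau).$$
The leading terms are those of the planar solution, rotated and dilated. Writing $\mathcal N\Psi=|\nabla\Psi|^{2-p}\Delta_p\Psi$, we deduce that
$$|\mathcal N\Psi|\le B^C\tau^{-1}e^{-U/\tau},\qquad \frac{|\nabla\Psi|^2}{\Psi}\ge B^{-C}\tau^{-2}e^{-U/\tau}.$$
For $C_0$ large, the conclusion follows from the identity
$$\mathcal N(\Psi^{1\pm\varepsilon})=(1\pm\varepsilon)\Psi^{\pm\varepsilon}\Big(\mathcal N\Psi\pm\varepsilon(p-1)\frac{|\nabla\Psi|^2}\Psi\Big). \qquad ∎$$
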